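\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\CH}{\mathcal H}

\title{Tubulation and Symmetry Breaking in the Minimisation\\ of the Canham-Helfrich Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Helfrich's minimisation problem asymptotically for large spontaneous curvature $c_0$, among embedded surfaces of any fixed genus, area and enclosed volume. We find the first two terms of the minimal energy and the limiting shape of almost minimisers. As $c_0\to-\infty$, they converge to a round sphere and store all remaining area with the principal curvatures of a cylinder of radius $1/(2|c_0|)$. As $c_0\to+\infty$, spheres of radius $1/c_0$ take the place of the cylinder. In the first regime, surfaces of revolution miss the minimal energy of spheres by a definite factor. The main tool is a reverse Heintze-Karcher inequality, with optimal constant, for surfaces of controlled genus whose mean curvature is almost constant in $L^2$.
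\end{abstract}

\section{Introduction}

A vesicle is a closed lipid bilayer suspended in water. Its area and the volume it encloses stay essentially fixed while it bends. In the model of Canham \cite{Ca} and Helfrich \cite{He}, it takes a shape $\Sigma\subset\R^3$ that minimises
\[
\CH^{c_0}(\Sigma):=\int_\Sigma (H-c_0)^2\,d\mu .
\]
Here $\mu$ is the area measure and $H$ is the average of the principal curvatures, with the sign that makes it positive on round spheres. The \emph{spontaneous curvature} $c_0\in\R$ measures how much the two sides of the membrane differ.

\begin{problem}\label{prob}
Let $g\geqslant0$ be an integer, $V_0>0$ and $A_0^3>36\pi V_0^2$. Let $\mathcal S_g$ be the class of smooth, closed, connected, embedded surfaces of genus $g$ with area $A_0$ and enclosed volume $V_0$. Determine
\[
\E_g(c_0):=\inf_{\Sigma\in\mathcal S_g}\CH^{c_0}(\Sigma)
\]
and the shape of the surfaces that approach this value.
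\end{problem}

Mathematical work on this problem has mostly concerned existence. For $c_0=0$ there are smooth minimisers, by Schygulla \cite{Sc} for spheres, and by a line of work leading from Keller, Mondino and Rivi\`ere \cite{KMR} to Kusner and McGrath \cite{KM} for higher genus. Kuwert and Li \cite{KL} described the minimising spheres as the volume tends to zero. For general $c_0$, Choksi and Veneroni \cite{CV} minimised among surfaces of revolution. Mondino and Scharrer \cite{MS} minimised among branched immersions of the sphere. They obtained a bubble tree, which is a smooth embedding if $|c_0|$ is small. Eichmann \cite{Ei} proved lower semi-continuity along minimising sequences, and Rupp and Scharrer \cite{RS} gave energy criteria for embeddedness. These results do not say what minimisers look like when $|c_0|$ is large.

The classical phase diagrams \cite{DH,SBL} were computed among surfaces of revolution. Experiments with large spontaneous curvature show a different picture: a round vesicle carrying long, thin tubes \cite{LLD}. Lipowsky \cite{Li} and Liu et al.\ \cite{Liu} explained this \emph{spontaneous tubulation} by comparing explicit shapes, namely a large sphere together with cylinders or with necklaces of small spheres. We prove that, to second order in $c_0$, no other embedded surface does better, and we determine which of the two shapes is selected.

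Define the radius $R$ and the excess area $A_*>0$ by
\[
V_0=\tfrac{4\pi}3R^3,\qquad A_0=4\pi R^2+A_* .
\]

\begin{theorem}\label{thm:main}
Suppose $g$, $A_0$ and $V_0$ are as in Problem~\ref{prob}. Then, as $c\to+\infty$,
\begin{align}
\E_g(-c)&=4\pi R^2c^2+\Bigl(8\pi R+\frac{A_*}{2R}\Bigr)c+o(c),\label{eq:neg}\\
\E_g(+c)&=4\pi R^2c^2-\Bigl(8\pi R+\frac{2A_*}{3R}\Bigr)c+o(c).\label{eq:pos}
\end{align}
Moreover, suppose $c_0=\pm c$ and $\Sigma_c\in\mathcal S_g$ satisfy $\CH^{c_0}(\Sigma_c)\leqslant\E_g(c_0)+o(c)$. Then, after translations, the enclosed domains converge in $L^1$ to a ball of radius $R$. The push forward of the area measure by the unordered pair $\{\kappa_1/c,\kappa_2/c\}$ of rescaled principal curvatures converges weakly to
\[
4\pi R^2\,\delta_{\{0,0\}}+A_*\,\delta_{\{0,-2\}}\quad\text{if }c_0=-c,\qquad
4\pi R^2\,\delta_{\{0,0\}}+A_*\,\delta_{\{1,1\}}\quad\text{if }c_0=+c .
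\]
\end{theorem}

\begin{proof}
The upper bounds are Proposition~\ref{prop:upper}. The lower bounds and the statements on $\Sigma_c$ are Proposition~\ref{prop:lower}.
\end{proof}

Spheres, Delaunay unduloids and cylinders of mean curvature $c_0$ all have zero energy, so the choice between them only appears in the second term of the expansion. Outside the large sphere, the best shape holds as much volume per area as possible. Inside, it displaces as little as possible. The inward tubes that we construct are much longer than the diameter of the vesicle and have to coil. This loss of symmetry cannot be avoided.

\begin{theorem}\label{thm:sym}
Let $\E^{\rm rot}(c_0)$ be the infimum of $\CH^{c_0}$ over the surfaces of revolution in $\mathcal S_0$. Then, for all $A_0$ and $V_0$ as in Problem~\ref{prob},
\[
\liminf_{c\to+\infty}\frac{\E^{\rm rot}(-c)}{\E_0(-c)}>1 .
\]
\end{theorem}

\begin{proof}
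Combine \eqref{eq:neg} with Proposition~\ref{prop:rot}.
\end{proof}

Thus the restriction to surfaces of revolution changes the answer to Helfrich's problem, already for spheres. So does the passage to immersions: by Proposition~\ref{prop:imm}, the minimum found in \cite{MS} is strictly smaller than $\E_0(c_0)$ when $|c_0|$ is large.

The difficult part of Theorem~\ref{thm:main} is the lower bound in \eqref{eq:neg}. The Heintze-Karcher inequality, in the form given by Montiel and Ros \cite{MR}, bounds from \emph{above} the volume enclosed by a surface of almost constant mean curvature. This is the basis of the quantitative Alexandrov theorems \cite{CM,JN}, and we use it for \eqref{eq:pos}. For \eqref{eq:neg} we need a bound from \emph{below}. Such a bound has to involve the topology, since Gro{\ss}e-Brauckmann \cite{GB} constructed surfaces of infinite genus with $H=1$ that collapse to a double plane. Its simplest form is the following.

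\begin{theorem}\label{thm:ineq}
For every $\varepsilon>0$ there exists $C_\varepsilon$ with the following property. If $c>0$ and $\Sigma$ is a smooth, closed, connected, embedded surface of genus $g$, area $A$ and enclosed volume $V$, then
\[
c^2A\leqslant(4+\varepsilon)\,c^3V+C_\varepsilon\bigl(\CH^{c}(\Sigma)+g+1\bigr).
\]
The number $4$ cannot be replaced by a smaller one.
\end{theorem}

\begin{proof}
By scaling, let $c=1$. If the claim failed, there would be surfaces with $A_j>(4+\varepsilon)V_j$ and $\CH^1(\Sigma_j)+g_j+1=o(A_j)$. Apply Theorem~\ref{thm:layer} to the enclosed domains, with $e_j=0$. It gives $V_j\geqslant A_j/4-o(A_j)$, a contradiction. Long capped cylinders of radius $1/2$ show that the constant is optimal.
\end{proof}

The closest earlier result on the role of tubes is the theorem of Korevaar, Kusner and Solomon \cite{KKS} that embedded annular ends of non-zero constant mean curvature are asymptotically Delaunay. We do not use it, because our limit surfaces are only known locally and may have many ends. Instead, in Section~\ref{sec:comp} we prove a local area bound by slicing with planes, and deduce a compactness theorem. In Section~\ref{sec:layer} we study the curvature of the largest inscribed ball on the limit surfaces. The differential inequality for this function comes from the two-point method of Andrews \cite{An}, Brendle \cite{Br1,Br2} and Andrews and Li \cite{AL}. We integrate it, and play it against the Gauss-Bonnet theorem on the original surfaces. Section~\ref{sec:asym} contains the applications.

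\begin{remark}
We do not assume or prove that the infimum in Problem~\ref{prob} is attained. The theorems apply to all almost minimisers. They identify the curvatures of the tubes, but not their number or arrangement.
\end{remark}

\section{Preliminaries}

\subsection{Notation}

A \emph{pair} $(\Sigma,U)$ consists of a smooth, closed, connected, embedded surface $\Sigma$ and one of the two components $U$ of $\R^3\setminus\Sigma$. Let $n$ be the unit normal pointing into $U$, let $\II(X,Y):=-dn(X)\cdot Y$, and let $\kappa_1\geqslant\kappa_2$ be the eigenvalues of $\II$. From now on curvatures are taken with this orientation, and
\[
H:=\frac{\kappa_1+\kappa_2}2,\qquad k:=\frac{\kappa_1-\kappa_2}2,\qquad K:=\kappa_1\kappa_2,\qquad h:=1-H .
\]
We write $A:=\mu(\Sigma)$, $E:=\int h^2\,d\mu$ and $\sigma:=(1+|\II|^2)\mu$. By the Gauss-Bonnet theorem,
\begin{equation}\label{eq:GB}
\int K\,d\mu=4\pi(1-g),\qquad \sigma(\Sigma)\leqslant 9A+8E+8\pi g .
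\end{equation}
To pass from Problem~\ref{prob} to a pair, dilate by $c=|c_0|$. Let $U$ be the bounded component if $c_0>0$, and the unbounded one if $c_0<0$. Then $E$ equals the Canham-Helfrich energy of the original surface.

Lebesgue measure is denoted by $|\cdot|$. In Sections 2--4, $C$ stands for universal constants.

\subsection{Parallel sets and the defect measure}

Let $d$ be the distance to $\Sigma$. We split $U$, up to a null set, into the \emph{layer} and the \emph{core},
\[
\Lambda:=U\cap\{d<1\},\qquad U_1:=U\cap\{d>1\}.
\]
For $x\in\Sigma$, let $\ell(x)\in(0,\infty]$ be the largest radius of an open ball in $U$ tangent to $\Sigma$ at $x$. The segments $\{x+tn(x):0<t<\ell(x)\}$ are disjoint and cover almost all of $U$. Along them $1-t\kappa_i\geqslant0$, and the Jacobian is $(1-t\kappa_1)(1-t\kappa_2)$. Hence
\begin{equation}\label{eq:v}
|\Lambda|=\int v\,d\mu,\qquad v:=\int_0^{\min\{\ell,1\}}\bigl((1-tH)^2-t^2k^2\bigr)\,dt\leqslant\frac{1+|h|+h^2}3 .
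\end{equation}

The boundary of $U_1$ lies in the image of $\{\ell\geqslant1\}$ under $x\mapsto x+n(x)$, so $U_1$ has finite perimeter $P$. Let $\nu$ be its inner normal. A point $y$ of the reduced boundary $\partial^*U_1$ has exactly one nearest point $x\in\Sigma$, and $\nu(y)=n(x)$. Indeed, the ball $B_1(x)$ misses $U_1$, and $U_1$ blows up to a half-space at $y$. Let $\Sigma^*$ be the set of these nearest points. On $\Sigma^*$ put $J:=h^2-k^2\geqslant0$. By the area formula,
\begin{equation}\label{eq:push}
\int_{\partial^*U_1}\varphi(y,\nu)\,d\mathcal H^2=\int_{\Sigma^*}\varphi(x+n,n)\,J\,d\mu
\end{equation}
for bounded Borel functions $\varphi$. In particular $P\leqslant E$.

Given a Lipschitz vector field $e$ on $\R^3$ with $|e|\leqslant1$, define the \emph{defect measure}
\begin{equation}\label{eq:D}
\D:=\begin{cases}h^2\mu&\text{on }\Sigma\setminus\Sigma^*,\\
\bigl(k^2+(1-n\cdot e(x+n))J\bigr)\mu&\text{on }\Sigma^* .\end{cases}
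\end{equation}
It is non-negative, and \eqref{eq:push} gives
\begin{equation}\label{eq:Dtot}
\D(\Sigma)=E-\int_{\partial^*U_1}\nu\cdot e\,d\mathcal H^2\geqslant E-P .
\end{equation}
If $\Lip e\leqslant1$, then for all $a\in\R^3$
\begin{equation}\label{eq:hloc}
\int_{B_1(a)}h^2\,d\mu\leqslant C+C\D(B_4(a)).
\end{equation}
To see this, take a cut-off function $\varphi$ between $B_2(a)$ and $B_3(a)$. The left hand side is at most $\D(B_1(a))+\int_{\partial^*U_1}\varphi$. Now $\int_{\partial^*U_1}\varphi\,(1-\nu\cdot e)\leqslant\D(B_4(a))$, while $\int_{\partial^*U_1}\varphi\,\nu\cdot e\leqslant C$ by the divergence theorem.

\subsection{Simon's monotonicity formula and graphical decomposition}

For a surface without boundary in $B_s(a)$, and for $0<t\leqslant s$ and $\tau>0$, there holds \cite[Section~1]{Si}
\begin{equation}\label{eq:mon}
\frac{\mu(B_t(a))}{t^2}\leqslant(1+\tau)\frac{\mu(B_s(a))}{s^2}+C\Bigl(1+\frac1\tau\Bigr)\int_{B_s(a)}H^2\,d\mu .
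\end{equation}
If $a$ lies on the surface, the left hand side tends to $\pi$ as $t\to0$. In particular $\sigma(B_1(x))\geqslant1/C$ for $x\in\Sigma$. We also use the following form of \cite[Lemma~2.1]{Si}.

\begin{lemma}\label{lem:simon}
Given $\beta,\varepsilon>0$, there exists $\varepsilon_1>0$ with the following property. Suppose $x\in\Sigma$, $\mu(B_t(y))\leqslant\beta t^2$ for all $y\in B_s(x)$ and $t\leqslant s$, and $\int_{B_s(x)}|\II|^2\,d\mu\leqslant\varepsilon_1$. Then, for some $s'\in(s/4,s/2)$, the set $\Sigma\cap\overline{B_{s'}}(x)$ is a union of at most $C\beta$ disjoint discs with boundary in $\partial B_{s'}(x)$. Apart from finitely many interior subdiscs whose diameters add up to at most $\varepsilon s$, each disc is a graph over a plane, with slope at most $\varepsilon$ and height at most $\varepsilon s$.
\end{lemma}

\section{Compactness}\label{sec:comp}

The total area of our surfaces tends to infinity, and a priori it could pile up in a bounded region. We exclude this first. The reason is that neighbouring sheets of an embedded surface have opposite orientations, so that their mean curvatures almost cancel.

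\begin{lemma}[Cancellation of curvature in the plane]\label{lem:plane}
Suppose $\Gamma$ is a finite union of disjoint smooth closed curves bounding an open set $O\subset\R^2$, and $\kappa$ is its curvature with respect to the normal pointing into $O$. Suppose $\varphi$ is supported in the disc $B_1$ and $\|\varphi\|_{C^2}\leqslant1$. If $\lambda$ is the length of $\Gamma\cap B_{100}$, then
\[
\Bigl|\int_\Gamma\varphi\kappa\,ds\Bigr|\leqslant C\Bigl(1+\sqrt\lambda+\int_{\Gamma\cap B_{100}}\kappa^2\,ds\Bigr).
\]
\end{lemma}

\begin{proof}
Choose $\varepsilon_0>0$ such that an arc of length at most $300$ with $\int\kappa^2\leqslant\varepsilon_0$ turns by less than $10^{-3}$. Consider the components of $\Gamma\cap B_{100}$ that meet $B_1$. Call such a component \emph{bent} if $\int\kappa^2>\varepsilon_0$ on it, and a \emph{chord} otherwise.

Every arc of length $300$ inside $B_{100}$ has $\int\kappa^2>\varepsilon_0$. Hence a bent component has length at most $C\int\kappa^2$. Therefore both the number of bent components and their contribution to $\int|\varphi\kappa|$ are at most $C\int_{\Gamma\cap B_{100}}\kappa^2$.

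The chords are almost straight, cross $B_{100}$, meet $B_1$ and are disjoint. So their directions differ by less than $1/5$. After a rotation they are given over $[-2,2]$ by graphs $u_1<\dots<u_N$, with $N\leqslant\lambda$ and $\|u_i\|_{C^1}+\|u_i''\|_{L^1}\leqslant C$. The $i$-th chord contributes $\epsilon_iI(u_i)$, where $\epsilon_i=\pm1$ records on which side $O$ lies, and
\[
I(u):=-\int_{-2}^2\bigl(\partial_1\varphi(t,u)+\partial_2\varphi(t,u)\,u'\bigr)\arctan u'\,dt .
\]
If $\epsilon_i=\epsilon_{i+1}$, a segment in $B_1$ joining the two chords meets $\Gamma$ in between. Hence a bent component lies between them. We can thus group the chords into consecutive pairs of opposite sign, leaving out at most $1+C\int\kappa^2$ of them. Each chord left out contributes at most $C$.

For $w_i:=u_{i+1}-u_i>0$ we have $\sum_i\|w_i\|_{L^1}\leqslant C$ and $\|w_i''\|_{L^1}\leqslant C$. By interpolation,
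\[
|I(u_{i+1})-I(u_i)|\leqslant C\|w_i\|_{W^{1,1}}\leqslant C\|w_i\|_{L^1}^{1/2}.
\]
By the Cauchy-Schwarz inequality, the pairs contribute at most $C\sqrt N$.
\end{proof}

\begin{lemma}[Local area bound]\label{lem:area}
Suppose $(\Sigma,U)$ is a pair, $\Lip e\leqslant1$, $0<\delta<10^{-3}$, and $X$ is a union of $N$ cubes of the unit lattice. Then
\[
\int_X(1+h^2)\,d\mu\leqslant C\bigl(N\delta^{-4}+\D(\Sigma)+\delta\,\sigma(\Sigma)\bigr).
\]
\end{lemma}

\begin{proof}
Let $a$ be the centre of one cube, and let $\varphi$ be a cut-off function between $B_1(a)$ and $B_{3/2}(a)$. Almost every plane $\{y\cdot u=t\}$, where $u\in\mathbb S^2$ and $t\in\R$, is transversal to $\Sigma$. Let $\Gamma_{u,t}$ be the intersection.

In such a plane, split $\varphi$ into at most $C\delta^{-2}$ functions supported in discs of radius $\delta$, and apply Lemma~\ref{lem:plane} to each after rescaling. Using $\sqrt{\lambda/\delta}\leqslant\delta\lambda+\delta^{-2}$, we get
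\begin{equation}\label{eq:slice}
\Bigl|\int_{\Gamma_{u,t}}\varphi\kappa\,ds\Bigr|\leqslant C\delta^{-4}+C\delta\int_{\Gamma_{u,t}\cap B_2(a)}(1+\kappa^2)\,ds .
\end{equation}
Let $\vartheta$ be the angle between $u$ and $n$, and let $T$ be the unit tangent of $\Gamma_{u,t}$. By Meusnier's theorem $\kappa=\II(T,T)/\sin\vartheta$. By the co-area formula $ds\,dt=\sin\vartheta\,d\mu$. Moreover,
\[
\int_{\mathbb S^2}\II(T,T)\,du=4\pi H,\qquad\int_{\mathbb S^2}\frac{du}{\sin\vartheta}=2\pi^2 .
\]
Integrating \eqref{eq:slice} over the planes that meet $B_2(a)$ gives $|\int\varphi H\,d\mu|\leqslant C\delta^{-4}+C\delta\,\sigma(B_2(a))$. Now use $1\leqslant2H+h^2$ and \eqref{eq:hloc}, and sum over the cubes.
\end{proof}

The next theorem describes the surfaces in regions where the defect is small. Since the large sphere has defect close to zero, the limit may contain a plane as well as a surface with $H=1$.

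\begin{theorem}[Local compactness]\label{thm:comp}
Let $L\geqslant20$, $B:=B_{2L}(0)$ and $B':=B_{L+10}(0)$. Suppose $(\Sigma_j,U_j)$ are pairs, the fields $e_j$ converge uniformly on $B$ to a constant $e$, and
\[
\sup_j\sigma_j(B)<\infty,\qquad\D_j(B)\to0 .
\]
Then, after passing to a subsequence, there exist
\begin{itemize}
\item a set $\Pi$ that is either empty or the intersection of $B'$ with a plane, oriented by $n=e$,
\item an oriented surface $M$ with $H=1$, possibly empty or disconnected, smoothly and properly immersed in $B'$,
\item an open set $U\subset B'\setminus S$, where $S:=M\cup\Pi$,
\end{itemize}
such that the following holds in $B'$.
\begin{enumerate}
\item $\Sigma_j\to S$ locally in Hausdorff distance, and every compact subset of $U$ lies in $U_j$ for large $j$.
\item Near each of its points, $S$ consists of one sheet, or of two ordered graphs that touch there with normals pointing away from each other. In both cases $U$ is locally the region into which the normals point. If $\Pi\neq\emptyset$, the whole part of $B'$ on the side of $\Pi$ into which $e$ points belongs to $U$.
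\item As Radon measures, $\mu_j\rightharpoonup\mu_M+\mu_\Pi$, \ $h_j^2\mu_j\rightharpoonup\mu_\Pi$, \ $H_j^2\mu_j\rightharpoonup\mu_M$, and $\min\{H_j^2,h_j^2\}\mu_j\rightharpoonup0$.
\item For all non-negative $\zeta\in C_c(B')$,
\[
\int_M\zeta|\II|^2\leqslant\liminf_{j\to\infty}\int_{\Sigma_j}\zeta|\II_j|^2,\qquad
\int_M\zeta(4k^2+k)\leqslant\liminf_{j\to\infty}\int_{\Sigma_j}\zeta(4k_j^2+H_jk_j).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We pass to subsequences without comment.

\emph{Step 1: The plane.} By \eqref{eq:push} and \eqref{eq:D}, the cores have bounded perimeter in $B_{2L-1}$, and $\int|\nu_j-e|^2\to0$ over their reduced boundaries there. So they converge in $L^1(B_{2L-1})$ to a set whose indicator function has derivative $e$ times the limit of the perimeter measures. Consequently, either this limit measure vanishes, or $|e|=1$, the limit set is a half-space $\{y\cdot e>t\}$, and the measure is the area of its boundary.

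In the first case put $\Pi:=\emptyset$. In the second put $\Pi:=\{y\cdot e=t-1\}\cap B'$. By \eqref{eq:push} and \eqref{eq:D},
\begin{equation}\label{eq:hlim}
h_j^2\mu_j\rightharpoonup\mu_\Pi\qquad\text{in }B' .
\end{equation}
Unit balls centred in the core lie in $U_j$. Hence, if $\Pi\ne\emptyset$, every compact subset of $\Pi^+:=\{y\cdot e>t-1\}\cap B'$ lies in $U_j$ for large $j$.

Let $S$ be the local Hausdorff limit of $\Sigma_j$ in $B'$. It contains $\Pi$. By \eqref{eq:mon}, the area ratios of $\Sigma_j$ near $B'$ are bounded by some $\beta$. So neither $\mu_j$ nor $H_j^2\mu_j$ concentrates at points, and \eqref{eq:mon} shows that $S$ is the support of the limit of $\mu_j$. We may assume that each component of $B'\setminus S$ eventually lies, on compact subsets, either inside or outside $U_j$. Let $U$ be the union of the components of the first kind.

\emph{Step 2: Sheets.} Fix $0<\varepsilon\ll\theta\ll1$, and take $\varepsilon_1\leqslant\varepsilon$ as in Lemma~\ref{lem:simon}. Let $Z$ be the finite set of points where the limit of $|\II_j|^2\mu_j$ has an atom of mass at least $\varepsilon_1/2$.

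Let $a\in S\setminus Z$. For small $s$, Lemma~\ref{lem:simon} decomposes $\Sigma_j$ near $a$ into boundedly many discs. We keep those that meet $B_{\theta s}(a)$. By \eqref{eq:mon} and the choice of $\varepsilon$ and $\theta$, each of them has area ratios at most slightly above $\pi$ in all balls with centre in $B_{\theta s}(a)$ and radius at most $s/8$. Each sequence of discs converges to an integral varifold, and, by \eqref{eq:mon}, locally in Hausdorff distance to its support.

Suppose first that $a\in\Pi$. The discs asymptotically avoid $\Pi^+$, so they are almost parallel to $\Pi$. They are disjoint, and each separates the two poles of the ball in the direction $e$. So they are linearly ordered. Let $D_j$ be the top one.

The limit of $D_j$ contains $\Pi\cap B_{\theta s}(a)$. Otherwise some small ball centred on $\Pi$ would lie above $D_j$ and meet another disc. Close to $a$, the limit contains no other point. Such a point, at distance $t$ from $\Pi$, would by \eqref{eq:mon} raise an area ratio at scale $2t$ above $\pi$ by a definite amount. The bound on area ratios also forces multiplicity one.

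The discs are graphs apart from small subdiscs, so they also converge to $\Pi$ as currents. No mass is lost, hence $n_j\to e$ in $L^2$ on $D_j$ near $a$. The first variation of a plane vanishes, so $H_jn_j\mu_j\rightharpoonup0$, and therefore $H_j\mu_j\rightharpoonup0$ on $D_j$. Insert $h_j^2=1-2H_j+H_j^2$ into \eqref{eq:hlim}. It follows that, near $a$, $H_j\to0$ in $L^2$ on $D_j$ and $h_j\to0$ in $L^2$ on all other discs. If $a\notin\Pi$, then \eqref{eq:hlim} directly gives $h_j\to0$ in $L^2$ on all discs near $a$.

Consider a sequence of discs with $h_j\to0$ whose limit contains $a$. The limit varifold has bounded mean curvature and area ratios close to $\pi$. By Allard's theorem \cite{Al}, it is a $C^{1,\alpha}$ graph of multiplicity one near $a$. As before, the normals converge strongly. So the graph satisfies $H=1$ weakly, and is smooth.

\emph{Step 3: Touching points.} The sheets through $a$ are limits of disjoint separating discs, so they do not cross. Hence they are ordered graphs $u_1\leqslant\dots\leqslant u_N$ over a common tangent plane. Their normals alternate, because $\Sigma_j$ bounds $U_j$.

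Suppose the normals of $u_i$ and $u_{i+1}$ point towards each other. Neither sheet is $\Pi$, since $S\cap\Pi^+=\emptyset$ and a sheet with $H=1$ is not flat. So both have $H=1$, and $\Delta(u_{i+1}-u_i)=-4$ at the touching point. This is impossible at a minimum. Thus $N\leqslant2$, and (2) holds off $Z$. The sheets with $H=1$ form a surface $M$, properly immersed in $B'\setminus Z$.

On each sequence of discs, the second fundamental forms converge weakly, and convex functions of them are lower semi-continuous \cite{Hu}. The function $4k^2+k$ is convex in the trace-free part of $\II$, and $H_j$ converges strongly. This gives (3) and (4) off $Z$. Both extend across $Z$, because $\mu_j$ and $H_j^2\mu_j$ do not concentrate and $4k_j^2+H_jk_j\geqslant-H_j^2$.

\emph{Step 4: Removal of $Z$.} Let $z\in Z\cap S$. We have $\int_M|\II|^2<\infty$. The point-picking argument of Choi and Schoen \cite{CS}, which applies equally to $H=1$, gives $|\II|(x)=o(|x-z|^{-1})$. By the bound on area ratios and a cut-off argument, $M$ has bounded mean curvature as a varifold across $z$. So its blow-ups at $z$ are cones, and they are totally geodesic. Therefore $M$ is, near $z$, a finite union of annuli. Each annulus meets small spheres around $z$ in curves that are $C^1$-close to a great circle traversed $m$ times.

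If $m\geqslant2$, the difference in height between consecutive turns has mean zero, so it vanishes somewhere. Two sheets with the same orientation would touch there, contrary to Step 3. Hence $m=1$, and the annulus has density one at $z$. By Allard's theorem it extends smoothly across $z$. The extended sheets do not cross, and their normals alternate, since both properties hold off $z$. The argument of Step 3 then gives (2) at $z$.
\end{proof}

\section{The volume of the layer}\label{sec:layer}

Let $M$, $\Pi$ and $U$ be as in Theorem~\ref{thm:comp}. For $x\in M\cap B_{L+5}$, let $\ell(x)$ be the largest radius of an open ball in $U$ that is tangent to $M$ at $x$ on the side of $n(x)$. Define the \emph{inscribed curvature}
\[
\omega(x):=\frac1{\ell(x)}=\sup_{y\in S,\ y\neq x}\frac{2(y-x)\cdot n(x)}{|y-x|^2}\geqslant\kappa_1(x)\geqslant1 .
\]
By (2) of Theorem~\ref{thm:comp}, $\omega$ is finite. As a supremum, it is lower semi-continuous. It is also upper semi-continuous, because almost optimal points $y$ that approach $x$ give values at most $\kappa_1(x)+o(1)$.

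The next lemma is a version, for constant mean curvature in $\R^3$, of the computations in \cite{AL,Br2}.

\begin{lemma}\label{lem:AL}
On $M\cap B_{L+5}$ there holds $\Delta\log\omega\geqslant2\omega-|\II|^2$ in the sense of distributions.
\end{lemma}

\begin{proof}
Both $\log\omega$ and the right hand side are continuous. So it suffices to find, at each point $x_0$, a smooth function $z\leqslant\omega$ with $z(x_0)=\omega(x_0)$ and $\Delta\log z\geqslant2\omega-|\II|^2$ at $x_0$.

Suppose $\omega(x_0)=\kappa_1(x_0)$. If $k(x_0)=0$, take $z=1$. Otherwise take $z=1+k$. The Hopf differential is holomorphic, so $\Delta\log k=2(1-k^2)$. Hence, at $x_0$,
\[
\Delta\log(1+k)\geqslant2k(1-k)=2\omega-|\II|^2 .
\]

Now suppose $\omega(x_0)>\kappa_1(x_0)$. The maximal ball touches $S$ at a second point $y_0$, on a sheet whose normal points to the centre of the ball. The ball misses $\Pi^+$, so this sheet belongs to $M$. Write $\omega$ for $\omega(x_0)$, and put
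\[
q:=y-x,\qquad\rho:=|q|^2,\qquad F(x,y):=\tfrac12\omega\rho-q\cdot n(x).
\]
At $(x_0,y_0)$ we have $F=0$ and $n(y_0)=n(x_0)-\omega q$. The latter vector is the reflection of $n(x_0)$ in the plane $q^\perp$.

Let $\xi_1,\xi_2$ be orthonormal principal directions at $x_0$, and let $q_i:=q\cdot\xi_i$. The reflected vectors $\xi_i-2q_iq/\rho$ form an orthonormal tangent basis at $y_0$. Use normal coordinates at $x_0$ and $y_0$ adapted to these bases. Since $H=1$ near both points and $\Delta n=-|\II|^2n$, we find at $(x_0,y_0)$
\begin{gather*}
\partial_{x_i}F=-(\omega-\kappa_i)q_i,\qquad\partial_{y_i}F=0,\qquad
\partial_{x_i}\partial_{y_i}F=-(\omega-\kappa_i)\Bigl(1-\frac{2q_i^2}\rho\Bigr),\\
\Delta_xF=2(\omega-1)+(|\II|^2-2\omega)\frac{\omega\rho}2,\qquad\Delta_yF=2(\omega-1).
\end{gather*}
Let $y(x)$ be the point with the same coordinates as $x$, and regard $F$ and $\rho$ as functions of $x$. Then $\partial_i\rho=-4q_i$ and
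\[
\Delta F=(|\II|^2-2\omega)\frac{\omega\rho}2+\frac4\rho\sum_i(\omega-\kappa_i)q_i^2 .
\]
The function $z:=2q\cdot n/\rho=\omega-2F/\rho$ touches the inscribed curvature from below at $x_0$. There,
\[
\partial_iz=\frac{2(\omega-\kappa_i)q_i}\rho,\qquad
\Delta z=\omega(2\omega-|\II|^2)+\frac8{\rho^2}\sum_i(\omega-\kappa_i)q_i^2 .
\]
Consequently,
\[
\Delta\log z=2\omega-|\II|^2+\frac4{\omega^2\rho^2}\sum_i(\omega^2-\kappa_i^2)q_i^2 .
\]
The last sum is non-negative, since $|\kappa_2|\leqslant\kappa_1\leqslant\omega$.
\end{proof}

On $M$, the volume density of the normal segments is $v=\ell-\ell^2+K\ell^3/3$, as in \eqref{eq:v}. The following inequality is an equality on the cylinder.

\begin{lemma}\label{lem:point}
On $M\cap B_{L+5}$ there holds
\[
4v-1-\tfrac3{10}K+\tfrac2{15}\bigl(2\omega-|\II|^2\bigr)\geqslant\tfrac1{30}\kappa_2^2 .
\]
\end{lemma}

\begin{proof}
Put $w:=\omega-1$, and write $k^2=\theta w^2$ with $0\leqslant\theta\leqslant1$. We have $K=1-k^2$ and $2\omega-|\II|^2=2(w-k^2)$. For fixed $w$, the left hand side is therefore affine in $\theta$. Its values at $\theta=0$ and $\theta=1$ are
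\begin{align*}
\frac1{30}+w\Bigl(\frac4{15}-\frac{4w^2}{3(1+w)^3}\Bigr)&\geqslant\frac1{30},\\
(1-w)^2\Bigl(\frac1{30}+\frac w{3(1+w)^2}\Bigr)&\geqslant\frac{(1-w)^2}{30}.
\end{align*}
In the first line we used $w^2/(1+w)^3\leqslant4/27$. Finally $k\geqslant\theta w$, so
\[
\kappa_2^2=(1-k)^2\leqslant(1-\theta)+\theta(1-w)^2.\qedhere
\]
\end{proof}

We can now prove the central estimate. It says that the layer has volume at least $1$ per unit area over the flat part of the surface, and at least $1/4$ per unit area on average over the rest.

\begin{theorem}[Volume of the layer]\label{thm:layer}
Suppose $(\Sigma_j,U_j)$ are pairs of genus $g_j$, $|e_j|\leqslant1$, and
\[
A_j\to\infty,\quad E_j=O(A_j),\quad g_j=o(A_j),\quad\Lip e_j\to0,\quad\D_j(\Sigma_j)=o(A_j).
\]
Let $W_j:=\{H_j<1/2\}$. Then
\begin{gather}
\int(h_j-1_{W_j})^2\,d\mu_j=o(A_j),\qquad\mu_j(W_j)=P_j+o(A_j),\label{eq:two}\\
|\Lambda_j|\geqslant P_j+\frac{A_j-P_j}4+\frac1{120}\int\kappa_2^2\,d\mu_j-o(A_j).\label{eq:layer}
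\end{gather}
\end{theorem}

\begin{proof}
Let $L\geqslant20$. Take a partition of unity $(\zeta_a)_{a\in L\mathbb Z^3}$ consisting of translates of one function, with $\zeta_a\geqslant0$ supported in $B_L(a)$ and $|\nabla\zeta_a|+|\nabla^2\zeta_a|\leqslant C/L$. For any pair, put
\[
\Psi:=-1-3h^2-\tfrac3{10}K-\tfrac1{30}\kappa_2^2=\tfrac1{15}(4k^2+Hk)-\tfrac13H^2-1-3h^2 .
\]
Note that $\Psi\geqslant-C(1+h^2)$ and $(h-1_W)^2=\min\{H^2,h^2\}$.

\emph{Step 1: A local inequality.} We claim that, given $L$ and $m,\eta>0$, there exists $\eta'>0$ with the following property. If a pair and a point $a$ satisfy
\begin{equation}\label{eq:good}
\sigma(B_{2L}(a))\leqslant m,\qquad\D(B_{2L}(a))\leqslant\eta',\qquad\Lip e\leqslant\eta',
\end{equation}
then
\begin{equation}\label{eq:local}
4\int_\Lambda\zeta_a\,dy+\int\zeta_a\Psi\,d\mu\geqslant-\frac CL\sigma(B_{2L}(a))-\eta,
\qquad\int\zeta_a\min\{H^2,h^2\}\,d\mu\leqslant\eta .
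\end{equation}

Suppose not. After translating $a$ to $0$, we obtain a sequence of counterexamples to which Theorem~\ref{thm:comp} applies. By part (3) of that theorem, the second inequality in \eqref{eq:local} holds for all large indices. It remains to verify the first.

Write $\zeta=\zeta_0$ and $m_0:=\int_{S\cap B_{L+2}}(1+|\II|^2)$. By (3) and (4), $m_0$ is at most the lower limit of $\sigma(B_{2L})$. The open normal segments of length $\ell$ from $M$ and of length $1$ from $\Pi$ are pairwise disjoint. By (1), each of their points lies in the layer for all large indices. Along each segment $\zeta$ varies by at most $C/L$. Fatou's lemma gives
\[
\liminf\int_\Lambda\zeta\,dy\geqslant\int_M\zeta v+\int_\Pi\zeta-\frac CLm_0 .
\]
By (3) and (4),
\[
\liminf\int\zeta\Psi\,d\mu\geqslant\int_M\zeta\Bigl(-1-\tfrac3{10}K-\tfrac1{30}\kappa_2^2\Bigr)-4\int_\Pi\zeta .
\]
The contributions of $\Pi$ cancel in \eqref{eq:local}. By Lemmas~\ref{lem:point} and~\ref{lem:AL}, the contribution of $M$ is at least
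\[
-\frac2{15}\int_M\zeta\,(2\omega-|\II|^2)\geqslant-\frac2{15}\int_M\log\omega\,\Delta\zeta\geqslant-\frac CL\int_{M\cap B_L}\omega .
\]
To bound the last integral, test Lemma~\ref{lem:AL} with $\psi^4$, where $\psi$ is a cut-off function between $B_L$ and $B_{L+1}$. We have $|\Delta\psi^4|\leqslant C\psi^2$, and $C\psi^2\log\omega\leqslant\psi^4\omega+C'$ for another universal constant $C'$. This yields $\int_{M\cap B_L}\omega\leqslant Cm_0$. So \eqref{eq:local} holds for large indices, a contradiction.

\emph{Step 2: Summation.} By \eqref{eq:GB}, there is a constant $C_1$ with $\sigma_j(\Sigma_j)\leqslant C_1A_j$. Only those $a$ for which $B_L(a)$ meets $\Sigma_j$ contribute negatively to the left hand side of \eqref{eq:local}. There are at most $CC_1A_j$ of them, since each has $\sigma_j(B_{2L}(a))\geqslant1/C$.

Call $a$ \emph{bad} if \eqref{eq:good} fails. For large $j$ there are at most $CC_1A_j/m+o(A_j)$ bad points. Cover the corresponding balls $B_L(a)$ by a union $X_j$ of lattice cubes, at most $CL^3$ for each ball. By Lemma~\ref{lem:area},
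\[
\int_{X_j}(1+h_j^2)\,d\mu_j\leqslant CC_1\Bigl(\frac{L^3}{m\delta^4}+\delta\Bigr)A_j+o(A_j).
\]
Sum \eqref{eq:local} over the other points, and use $\Psi\geqslant-C(1+h^2)$ at the bad ones. Both the negative part of $4|\Lambda_j|+\int\Psi\,d\mu_j$ and the integral $\int\min\{H_j^2,h_j^2\}\,d\mu_j$ are then at most
\[
CC_1\Bigl(\frac1L+\eta+\delta+\frac{L^3}{m\delta^4}\Bigr)A_j+o(A_j).
\]
Choose $L$ large, $\eta$ and $\delta$ small, and then $m$ large. This shows that both quantities are $o(A_j)$.

By \eqref{eq:Dtot}, $E_j=P_j+o(A_j)$, and \eqref{eq:two} follows. By \eqref{eq:GB}, $\int K\,d\mu_j=o(A_j)$. Hence
\[
4|\Lambda_j|\geqslant A_j+3P_j+\frac1{30}\int\kappa_2^2\,d\mu_j-o(A_j),
\]
which is \eqref{eq:layer}.
\end{proof}

\section{Asymptotics of almost minimisers}\label{sec:asym}

Throughout this section we dilate by $c=|c_0|\to\infty$ and put
\[
r:=cR,\qquad a:=c^2A_* .
\]
The area is then $A=4\pi r^2+a$, the volume is $V=4\pi r^3/3$, and $a/r^2$ is a positive constant. Implicit constants may depend on $g$, $A_0$ and $V_0$.

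\begin{proposition}[Upper bounds]\label{prop:upper}
There holds
\[
\E_g(-c)\leqslant4\pi r^2+8\pi r+\frac a{2r}+O(1),\qquad
\E_g(c)\leqslant4\pi r^2-8\pi r-\frac{2a}{3r}+O(1).
\]
\end{proposition}

\begin{proof}
We start from a sphere of radius $r'$. Modifications of bounded size and bounded geometry change energy, area and volume by $O(1)$. We use boundedly many of them, depending continuously on $r'$, to add $g$ handles, to join pieces and to cap free ends.

\emph{Negative spontaneous curvature.} Fix an integer $N$. Take helices of pitch $3$ on $N$ coaxial cylinders, with equally spaced radii in $[r/8,r/4]$, running downwards from height $r/4$. Each has room for length $r^2/8$ above height $-r/4$, and has curvature at most $8/r$. Continue the upper end of each helix, after a bend of bounded size, vertically up to the sphere. It meets the sphere at an angle bounded away from zero.

If $N$ is large in terms of $a/r^2$, the total length $\lambda$ of these curves can be varied continuously over $[a/(2\pi),2a/\pi]$. Remove from the ball the tubes of radius $1/2$ around the curves. For large $r$ the tubes are embedded and disjoint. On the tubes around the helices $h=O(1/r)$, and on the straight parts $h=0$. By the tube formulas, the area, volume and energy of the resulting surface are, up to $O(1)$,
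\[
4\pi r'^2+\pi\lambda,\qquad\tfrac{4\pi}3r'^3-\tfrac\pi4\lambda,\qquad4\pi(r'+1)^2 .
\]
Put $r_1:=r+a/(16\pi r^2)$. For $|r'-r_1|\leqslant C_0/r$, choose $\lambda$ such that the area equals $A$. The volume is then $V+4\pi r^2(r'-r_1)+O(r)$, where for large $r$ the error bound does not depend on $C_0$. If $C_0$ is large, the intermediate value theorem gives an $r'$ for which the volume equals $V$. The energy is $4\pi(r_1+1)^2+O(1)$, as claimed.

\emph{Positive spontaneous curvature.} Attach to the outside of the sphere a straight cylinder of radius $1/2$ and length $\lambda$. Continue it by $N:=\lfloor a/(4\pi)\rfloor$ periods of a Delaunay unduloid with $H=1$, starting and ending at a bulge. Choose the necks so thin that these periods have area $4\pi N+O(1)$ and volume $4\pi N/3+O(1)$. The bulges have uniformly bounded geometry.

Put $r_1:=r-a/(12\pi r^2)$. For $|r'-r_1|\leqslant C_0/r$, the area constraint determines a positive $\lambda=O(r)$. The volume is again $V+4\pi r^2(r'-r_1)+O(r)$. We conclude as before, now with energy $4\pi(r_1-1)^2+O(1)$.
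\end{proof}

Consider the pair associated with a surface in $\mathcal S_g$. Let $G$ be the core $U_1$ if $c_0>0$, and its complement if $c_0<0$. Then $G$ is bounded, has perimeter $P$, and differs from the enclosed domain by the layer. For $c_0=\pm c$ we have $|G|=V\mp|\Lambda|$.

\begin{lemma}[The large sphere]\label{lem:sphere}
Suppose $c_0=\pm c$ with $c\to\infty$, and a sequence of surfaces in $\mathcal S_g$ satisfies $E\leqslant4\pi r^2+o(r^2)$. Then
\begin{equation}\label{eq:iso}
E\geqslant P\geqslant4\pi r^2\mp\frac{2|\Lambda|}r-O(1),\qquad|\Lambda|=O(r^2).
\end{equation}
After translations, $G/r$ converges in $L^1$ to the unit ball, and the hypotheses of Theorem~\ref{thm:layer} hold for suitable fields $e$.
\end{lemma}

\begin{proof}
By \eqref{eq:v}, $|\Lambda|\leqslant A+E=O(r^2)$. The isoperimetric inequality $P\geqslant(36\pi)^{1/3}|G|^{2/3}$ gives \eqref{eq:iso}. Thus the volume and perimeter of $G/r$ converge to those of the unit ball. By the stability of the isoperimetric inequality \cite{FMP}, translates of $G/r$ converge to that ball in $L^1$.

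Put $X(y):=y/\max\{|y|,r/2\}$ and $e:=\mp X$. Then $|e|\leqslant1$, $\Lip e=O(1/r)$, and
\[
\int_{\partial^*U_1}\nu\cdot e\,d\mathcal H^2=\int_G\Div X\,dy=4\pi r^2+o(r^2).
\]
By \eqref{eq:Dtot}, $\D(\Sigma)=o(r^2)$.
\end{proof}

\begin{proposition}[Lower bounds and shape]\label{prop:lower}
The lower bounds in \eqref{eq:neg} and \eqref{eq:pos} hold, and so do the statements on $\Sigma_c$ in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $\Sigma_c$ be as in Theorem~\ref{thm:main}. By Proposition~\ref{prop:upper}, Lemma~\ref{lem:sphere} applies along every sequence $c\to\infty$. It gives the convergence of the enclosed domains, and $P=4\pi r^2+o(r^2)$. By \eqref{eq:two}, up to errors that vanish in mean square, $H$ equals $0$ on a set $W$ of area $4\pi r^2+o(r^2)$ and equals $1$ on the remaining area $a+o(r^2)$.

Let $c_0=-c$. Inserting \eqref{eq:layer} into \eqref{eq:iso} gives
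\[
E\geqslant4\pi r^2+8\pi r+\frac a{2r}+\frac1{60r}\int\kappa_2^2\,d\mu-o(r).
\]
This proves \eqref{eq:neg}. Comparison with Proposition~\ref{prop:upper} shows $\int\kappa_2^2\,d\mu=o(r^2)$. So $(\kappa_1,\kappa_2)$ tends to $(0,0)$ on $W$ and to $(2,0)$ off $W$, in mean square. The orientation of the pair is opposite to the one in Theorem~\ref{thm:main}, which accounts for the sign there.

Let $c_0=+c$, and put $f:=(1+|h|+h^2)/3-v\geqslant0$. By \eqref{eq:v} and \eqref{eq:two},
\[
|\Lambda|=4\pi r^2+\frac a3-\int f\,d\mu+o(r^2).
\]
Inserting this into \eqref{eq:iso} proves \eqref{eq:pos}, and Proposition~\ref{prop:upper} gives $\int f\,d\mu=o(r^2)$. Where $\kappa_1>1$, we have $\ell\leqslant1/\kappa_1$, and hence
\[
f\geqslant\int_{1/\kappa_1}^1(1-t)^2\,dt=\tfrac13(1-1/\kappa_1)^3 .
\]
Since $H\to1$ off $W$, it follows that $k\to0$ there, in measure with respect to $\mu/r^2$. On $W$, \eqref{eq:D} gives $\D\geqslant\min\{k^2,1/4\}\mu$, so $k\to0$ in measure there too.
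\end{proof}

\begin{proposition}[Surfaces of revolution]\label{prop:rot}
There holds $\liminf_{c\to\infty}c^{-2}\E^{\rm rot}(-c)>4\pi R^2$.
\end{proposition}

\begin{proof}
Otherwise, Lemma~\ref{lem:sphere} applies to a sequence of spheres of revolution with $c_0=-c$. By \eqref{eq:two},
\begin{equation}\label{eq:intH}
\int H\,d\mu=a+o(r^2).
\end{equation}
We shall see that surfaces of revolution cannot have this much total mean curvature. Let the axis be vertical, and let $\varrho$ be the distance to it.

First we show that little area lies near the axis. The heights of the points of $\Sigma$ fill an interval $I$. The set $G$ contains all unit balls centred on $\Sigma$. So its horizontal slice at almost every height in $I$ has perimeter at least $2\pi$. By lower semi-continuity of the perimeter, $G$ has perimeter $o(r^2)$ outside $B_{2r}$. Hence $|I|\leqslant4r+o(r^2)=o(r^2)$. For fixed $T$, the set $\Sigma\cap\{\varrho<T\}$ is therefore covered by $o(r^2)$ lattice cubes. By Lemma~\ref{lem:area}, with $\delta$ arbitrarily small, its area is $o(r^2)$.

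Fix $T$ and put $\chi:=(1-T/\varrho)_+$. The previous paragraph, applied with arbitrarily large radii, gives $\int(1-\chi)^2\,d\mu=o(r^2)$. Hence $\int(1-\chi)H\,d\mu=o(r^2)$.

Let $\kappa$ be the curvature of the profile curve. Its length $\lambda_T$ in $\{\varrho>T\}$ is at most $A/(2\pi T)$. The other principal curvature is bounded by $1/\varrho$. Thus
\[
\Bigl|\int\chi H\,d\mu\Bigr|\leqslant\pi\int_T^\infty\Bigl|\int_{\{\varrho>t\}}\kappa\,ds\Bigr|\,dt+\pi\lambda_T .
\]
The profile is an embedded arc with both ends on the axis. For almost every $t$, each of its components in $\{\varrho>t\}$ closes up to a simple curve by a segment of the line $\{\varrho=t\}$. By the theorem of turning tangents, such a component satisfies $|\int\kappa\,ds|\leqslant4\pi$. The number of components, integrated over $t>T$, is at most $\lambda_T$.

We conclude that $|\int H\,d\mu|\leqslant CA/T+o(r^2)$ with a universal $C$. For large $T$ this contradicts \eqref{eq:intH}.
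\end{proof}

Finally, we show that embeddedness is needed even for the first term in Theorem~\ref{thm:main}.

\begin{proposition}[Immersions]\label{prop:imm}
Let $\E^{\rm imm}(c_0)$ be the infimum of $\CH^{c_0}$ over smooth immersed spheres with area $A_0$ and signed volume $V_0$. Then $\limsup_{|c_0|\to\infty}c_0^{-2}\E^{\rm imm}(c_0)<4\pi R^2$.
\end{proposition}

\begin{proof}
Consider the plane curve whose tangent angle $\vartheta$ increases from $0$ to $2\pi$ according to $\kappa=\vartheta'=2\sqrt{1-\cos\vartheta}$. It satisfies
\[
\int\Bigl(\bigl(\tfrac\kappa2-1\bigr)^2-\cos\vartheta\Bigr)ds=\int_0^{2\pi}\sqrt{1-\cos\vartheta}\,d\vartheta-2\pi=4\sqrt2-2\pi<-\tfrac12 .
\]
Cut off $\vartheta$ symmetrically. This gives a compact arc with one loop, which agrees with a single straight line near both ends. If $T$ is the distance between its ends, then $\int(\kappa/2-1)^2\,ds\leqslant T-1/2$.

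In the profile of a sphere of radius $r'=r+O(1)$, replace $\lfloor\varepsilon r\rfloor$ disjoint arcs of length $T$ between the latitudes $\pm\pi/4$ by copies of this arc. Use normal coordinates along the profile, and let the loops turn according to the sign of $c_0$. The curvature of the parallels and the distortion of the copies are $O(1/r)$. So each replacement lowers the energy by at least $r$, and changes area and signed volume by $O(r)$.

For small $\varepsilon$ the area is still less than $A-a/2$. Supply the missing area by a straight capped cylinder of radius $1/2$ attached at a pole, pointing outwards or inwards according to the sign of $c_0$. It may cross the rest of the surface, and it costs energy $O(1)$. The signed volume is $4\pi r'^3/3+O(r^2)$, so it equals $V$ for some $r'=r+O(1)$. The energy is at most $(4\pi-\varepsilon)r^2+O(r)$.
\end{proof}

\end{document}
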